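\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathrm{W}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Ze}{\mathrm{Z}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\LLC}{\mathrm{LLC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Z}{\mathbb{Z}}
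\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\overline{\mathbb{Q}_\ell}}
\newcommand{\Fl}{\overline{\mathbb{F}_\ell}}
\newcommand{\e}{\epsilon}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\ots}{\otimes_{\mathrm{ss}}}
\newcommand{\bD}{\mathbf{D}}

\title{Local factors of pairs and the $\ell$-modular local Langlands correspondence: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $F$ be a non-archimedean local field and $\ell$ a prime other than its residual characteristic. We give short proofs of two theorems of Kurinczuk and Matringe: the classification of $\ell$-modular Deligne representations, and the compatibility of their $\ell$-modular correspondence with local factors of pairs of generic representations. The second needs a correction. As originally stated, with a semisimplified tensor product, it fails for $\GL_3(\Q_2)$ and $\ell=3$. We prove it for all generic pairs using the ordinary tensor product, and we determine exactly the pairs for which the original statement holds.
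\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$, let $\W_F$ be its Weil group, and let $\ell\neq p$ be a prime. Representations are always smooth. They are $\ell$-adic or $\ell$-modular according as their coefficient field $R$ is $\Ql$ or $\Fl$.

The $\ell$-adic local Langlands correspondence $\LLC$ of \cite{LRS,HT,Hen} turns the Rankin--Selberg factors of a pair of representations into the Artin--Deligne factors of the tensor product of their parameters. Vign\'eras \cite{Vig01} deduced from it an $\ell$-modular correspondence $\V$, and Kurinczuk and Matringe \cite{KM17} constructed $\ell$-modular Rankin--Selberg factors. In \cite{KM18} they observed that $\V$ does not match the $L$-factors, and replaced it by a correspondence $\C$ whose parameters may carry a non-nilpotent operator. Their two main theorems classify such parameters and assert that $\C$ preserves the local factors of generic pairs.

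The purpose of this paper is to prove both theorems by elementary arguments, and to correct the second. We begin with the definitions, which are those of \cite{KM18}.

Let $I_F$ be the inertia group, $\Fr$ a geometric Frobenius element, and $\nu$ the unramified character with $\nu(\Fr)=q^{-1}$. A \emph{Deligne representation} $(\Phi,U)$ consists of a finite dimensional representation $\Phi$ of $\W_F$ and a linear operator $U$ with $\Phi(w)U=\nu(w)U\Phi(w)$ for $w\in\W_F$. It is \emph{$\W_F$-semisimple} if $\Phi$ is semisimple, and \emph{nilpotent} if $U$ is nilpotent. We identify $\Phi$ with $(\Phi,0)$. If $U=D+N$ is the Jordan decomposition, we put
\[(\Phi,U)^\vee=(\Phi^\vee,D^\vee-N^\vee),\qquad (\Phi,U)\otimes(\Phi',U')=(\Phi\otimes\Phi',U\otimes1+1\otimes U').\]
Two Deligne representations are \emph{equivalent} if they become isomorphic once the operator of each indecomposable summand is multiplied by a suitable nonzero scalar.

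For an irreducible $\Fl$-representation $\Psi$ of $\W_F$, the \emph{line} $\Z_\Psi=\{\nu^k\Psi: k\in\Z\}$ has cardinality $o(\Psi)$ dividing $\ell-1$, and $\Psi$ is \emph{banal} if $o(\Psi)>1$. There are two basic constructions.
\begin{enumerate}[(1)]
\item For $r\geq1$, $[0,r-1]$ is $\bigoplus_{k=0}^{r-1}\nu^k$ with the operator $(x_0,\dots,x_{r-1})\mapsto(0,x_0,\dots,x_{r-2})$.
\item For $o=o(\Psi)$ and an isomorphism $I:\nu^o\Psi\to\Psi$, $C(\Psi,I)$ is $\bigoplus_{k=0}^{o-1}\nu^k\Psi$ with the operator $(x_0,\dots,x_{o-1})\mapsto(Ix_{o-1},x_0,\dots,x_{o-2})$.
\end{enumerate}

\begin{mainone}
Up to isomorphism, the indecomposable $\W_F$-semisimple Deligne $\Fl$-representations are those of the form
\[\text{(a)}\quad[0,r-1]\otimes\Psi,\qquad\qquad\text{(b)}\quad[0,r-1]\otimes C(\Psi,I),\]
with $\Psi$ irreducible. They are irreducible exactly when $r=1$. In case (a), equivalence is the same as isomorphism, and $(r,\Psi)$ is a complete invariant. In case (b), $(r,\Z_\Psi)$ is a complete invariant of the equivalence class, which is denoted by $[0,r-1]\otimes C(\Z_\Psi)$.
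\end{mainone}

Fix a nontrivial character $\psi:F\to\Fl^\times$. The factor $\gamma(X,(\Phi,U),\psi)$ depends only on the semisimplification $\Phi_\sss$, and is recalled in Section \ref{sec:constants}. For any $A=(\Phi,U)$, one sets
\[L(X,A)=\det\big(1-X\Fr\mid\Ker(U)^{I_F}\big)^{-1},\qquad \e(X,A,\psi)=\gamma(X,A,\psi)\frac{L(X,A)}{L(q^{-1}X^{-1},A^\vee)}.\]
To form the tensor product of two equivalence classes we choose representatives $(\Phi,U)$ and $(\Phi',U')$ in \emph{general position}, meaning that no nonzero eigenvalue of $U$ is the negative of an eigenvalue of $U'$. Rescaling $U'$ achieves this. In \cite{KM18} a semisimplified product $\ots$ is used instead of $\otimes$; we recall it in Section \ref{sec:tensor}.

The correspondence $\V$ takes its values in nilpotent $\W_F$-semisimple Deligne representations. Call $\bigoplus_{k=0}^{o(\Psi)-1}[0,r-1]\otimes\nu^k\Psi$ a \emph{cycle}. The map $\CV$ splits off as many cycles as possible, and replaces each by the corresponding $[0,r-1]\otimes C(\Z_\Psi)$. The classes in its image are the \emph{$\C$-parameters}, and $\C=\CV\circ\V$.

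We need one new notion. A pair $(\pi,\pi')$ of generic $\Fl$-representations is \emph{exceptional} if the cuspidal support of $\pi$ contains some $\rho\not\simeq\nu\rho$ such that
\begin{itemize}
\item an unramified twist of $\rho^\vee$ lies in the cuspidal support of $\pi'$, and
\item $\ell$ divides the dimension of the irreducible constituents of $\V(\rho)|_{I_F}$.
\end{itemize}

\begin{maintwo}
The map $\C$ is a bijection from the isomorphism classes of irreducible $\Fl$-representations $\pi$ of $\GL_n(F)$ onto the $\C$-parameters of dimension $n$, with the following properties.
\begin{enumerate}[(1)]
\item $\C(\chi\pi)=\chi\C(\pi)$ for every character $\chi$.
\item $\det\C(\pi)$ is the central character of $\pi$.
\item $\C(\pi^\vee)=\C(\pi)^\vee$.
\item For all generic $\Fl$-representations $\pi$ of $\GL_n(F)$ and $\pi'$ of $\GL_m(F)$, and all representatives of $\C(\pi)$ and $\C(\pi')$ in general position,
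\begin{align*}
L(X,\pi\times\pi')&=L(X,\C(\pi)\otimes\C(\pi')),\\
\gamma(X,\pi\times\pi',\psi)&=\gamma(X,\C(\pi)\otimes\C(\pi'),\psi),\\
\e(X,\pi\times\pi',\psi)&=\e(X,\C(\pi)\otimes\C(\pi'),\psi).
\end{align*}
\item If $\otimes$ is replaced by $\ots$ in (4), the identity for $\gamma$ always holds. Each of the identities for $L$ and $\e$ holds if and only if $(\pi,\pi')$ is not exceptional.
\end{enumerate}
\end{maintwo}

The theorem stated in \cite{KM18} consists of (1)--(3) and of the three identities with $\ots$ for \emph{all} generic pairs. Exceptional pairs exist (Example \ref{ex:counter}), so \emph{that statement is false as it stands}. Part (5) proves it in every case in which it is true. These include $\ell>\min(n,m)$, $q\equiv1\bmod\ell$, and the case where one of the two parameters is tamely ramified. Part (4) is a version with no restriction, for the same correspondence and the same Rankin--Selberg factors.

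The comparison of $L$-factors in \cite{KM18} passes through the description of irreducible representations of $\W_F$ by tame induction, the list of their reductions modulo $\ell$, and an argument with lattices. We replace all of this by one observation. An irreducible $\Psi$ is multiplicity free on the prime-to-$\ell$ inertia group $I'_F$. Hence $\End_{I'_F}(\Psi)$ is a permutation representation, on a set which is the same for $\Psi$ and its lifts. Counting inertia orbits in this set gives (4), and counting points gives (5). The group $I'_F$ also yields the reduction of $\gamma$-factors directly from Deligne's constant $\e_0$. Main Theorem 1 turns out to be the Jordan normal form of a graded operator. No result of \cite{KM18} is used. On the side of $\GL_n(F)$ we rely on the same earlier work as \cite{KM18}, and we list the statements in Section \ref{sec:GL}.

The tools are known. Clifford theory relative to $I'_F$ is familiar from Galois deformation theory, see \cite[\S2.4.4]{CHT}. Lemma \ref{lem:gamma} is a special case of the theorem of Helm and Moss \cite{HM}, and our proof borrows their operator $1+t+\dots+t^{q-1}$. Section \ref{sec:class} is the classical theory of the cyclic quiver, whose nilpotent representations Droschl \cite{Dro} uses in this setting. Our overall plan, to discard the non-banal part and reduce to cuspidal pairs, is that of \cite{KM18}.

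The identity with $\ots$ is quoted in \cite{KM19} for cuspidal pairs, and \cite{Dro} gives an extension to standard modules. We have not examined how those papers are affected, and we know of no earlier correction. References to \cite{KM18} are to the arXiv version of May 2018, which we have not compared with the journal version.

\section{General notations}

We fix compatible square roots of $q$ in $\Ql$ and $\Fl$, and an $\ell$-adic lift $\tilde\psi$ of $\psi$. Characters of $F^\times$, $\W_F$ and $\GL_n(F)$ are identified by class field theory and the determinant. We write $r_\ell$ for the semisimplified reduction of an integral representation, and say that $\Theta$ \emph{lifts} $\Psi$ if $r_\ell(\Theta)=\Psi$. On a quotient of integral polynomials whose denominator has nonzero reduction, $r_\ell$ acts coefficientwise. Representations of $\W_F$ are finite dimensional, so $I_F$ acts on them through a finite quotient. We put $\Phi\ots\Phi'=(\Phi\otimes\Phi')_\sss$.

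Let $I'_F$ be the kernel of the $\ell$-adic tame character $I_F\to\Z_\ell$. It is normal in $\W_F$, and a topological generator $t$ of $I_F/I'_F$ satisfies $\Fr^{-1}t\,\Fr=t^q$. The pro-order of $I'_F$ is prime to $\ell$. Therefore its representations over $R$ are semisimple, and taking $I'_F$-invariants is exact and commutes with reduction. Moreover $r_\ell$ is a bijection between its irreducible representations over the two fields, and these have dimension prime to $\ell$.

\section{Representations of $\W_F$}

\subsection{Restriction to $I'_F$}

A finite $\ell$-group acting on a nonzero $\Fl$-vector space has a nonzero fixed vector. So for every $\Fl$-representation $M$ of $I_F$,
\begin{equation}\label{eq:fixed}
M^{I'_F}\neq0\ \Longrightarrow\ M^{I_F}\neq0.
\end{equation}

\begin{lemma}\label{lem:inv}
For an $\Fl$-representation $\Phi$ of $\W_F$, we have $(\Phi_\sss)^{I_F}=(\Phi_\sss)^{I'_F}\simeq(\Phi^{I'_F})_\sss$.
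\end{lemma}
\begin{proof}
If $\Phi$ is irreducible, each of $\Phi^{I_F}$ and $\Phi^{I'_F}$ is $0$ or $\Phi$, so they agree by \eqref{eq:fixed}. This gives the equality. The isomorphism follows from the exactness of $I'_F$-invariants.
\end{proof}

\begin{lemma}\label{lem:multone}
An irreducible $\Fl$-representation $\Psi$ of $\W_F$ is multiplicity free on $I'_F$. Let $S$ be the set of constituents of $\Psi|_{I'_F}$. Then $\Fr$ permutes the $I_F$-orbits in $S$ cyclically, and the cardinality of each orbit is the $\ell$-part of the dimension of an irreducible constituent of $\Psi|_{I_F}$.
\end{lemma}
\begin{proof}
Recall that an irreducible finite dimensional representation is semisimple and multiplicity free on a normal subgroup with cyclic quotient. Indeed, an isotypic component $\sigma\otimes R^k$ is irreducible under the stabilizer of $\sigma$. A generator of this stabilizer modulo the subgroup acts on it as some $a\otimes b$, and an eigenvector of $b$ gives a stable subspace, so $k=1$.

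Apply this to $I_F\subset\W_F$, and then to the images of $I'_F\subset I_F$. We find that $\Psi|_{I_F}$ is a sum of distinct irreducible representations $\Psi_1,\dots,\Psi_f$, which $\Fr$ permutes cyclically, and that each $\Psi_i$ is multiplicity free on $I'_F$. By \eqref{eq:fixed} for $\Hom(\Psi_i,\Psi_j)$, distinct $\Psi_i$ share no $I'_F$-constituent. So $\Psi|_{I'_F}$ is multiplicity free, and the $I_F$-orbits in $S$ correspond to the $\Psi_i$. Finally, $\dim\Psi_i$ is the product of the cardinality of an orbit, which is a power of $\ell$, and of the dimension of one of its members, which is prime to $\ell$.
\end{proof}

We denote the number of orbits by $f(\Psi)$ and their common cardinality by $d(\Psi)$. Neither changes when $\Psi$ is twisted by an unramified character or dualized.

\subsection{Tensor products of irreducible representations}

\begin{prop}\label{prop:key}
Let $\Psi$ and $\Psi'$ be irreducible $\Fl$-representations of $\W_F$.
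\begin{enumerate}[(1)]
\item If $\Psi'$ is not an unramified twist of $\Psi^\vee$, then $L(X,\Psi\otimes\Psi')=L(X,\Psi\ots\Psi')=1$.
\item Suppose $\Psi'=\chi\Psi^\vee$ with $\chi$ unramified. For any lift $\Theta$ of $\Psi$ and unramified lift $\tilde\chi$ of $\chi$,
\[L(X,\Psi\otimes\Psi')=\frac1{1-(\chi(\Fr)X)^{f(\Psi)}}=r_\ell\big(L(X,\Theta\otimes\tilde\chi\Theta^\vee)\big).\]
The polynomial $L(X,\Psi\ots\Psi')^{-1}$ is a multiple of $L(X,\Psi\otimes\Psi')^{-1}$, of degree $d(\Psi)f(\Psi)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $H=(\Psi\otimes\Psi')^{I'_F}$. By Lemma \ref{lem:inv},
\[L(X,\Psi\otimes\Psi')^{-1}=\det(1-X\Fr\mid H^{I_F}),\qquad L(X,\Psi\ots\Psi')^{-1}=\det(1-X\Fr\mid H).\]
If $H\neq0$, then $H^{I_F}=\Hom_{I_F}(\Psi^\vee,\Psi')$ is nonzero by \eqref{eq:fixed}. An eigenvector of $\Fr$ in this space is an isomorphism from an unramified twist of $\Psi^\vee$ to $\Psi'$. This proves (1).

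In case (2), $H=\chi\otimes\End_{I'_F}(\Psi)$. By Lemma \ref{lem:multone}, the projections onto the members of $S$ form a basis of $\End_{I'_F}(\Psi)$, which $\W_F$ permutes as it permutes $S$. Thus $\dim H=d(\Psi)f(\Psi)$. The $I_F$-invariants have as a basis the $f(\Psi)$ orbit sums, and $\Fr$ permutes these cyclically. This gives both assertions over $\Fl$. The restriction $\Theta|_{I'_F}$ is the sum of the lifts of the members of $S$, so the same computation with the same $\W_F$-set gives $L(X,\Theta\otimes\tilde\chi\Theta^\vee)^{-1}=1-(\tilde\chi(\Fr)X)^{f(\Psi)}$.
\end{proof}

A banal $\Psi$ can have $d(\Psi)>1$, as one of the classical octahedral extensions of $\Q_2$ (see \cite{Weil}) shows.

\begin{ex}\label{ex:S4}
Take $F=\Q_2$ and $\ell=3$. The polynomial $T^4+2T+2$ is Eisenstein. Its resolvent cubic $T^3-8T-4$ is irreducible, since the roots have valuation $2/3$. Its discriminant is $16\cdot101$, and $\Q_2(\sqrt{101})$ is the unramified quadratic extension because $101\equiv5\bmod8$. So the Galois group is $S_4$. The inertia subgroup is normal, lies in $A_4$ and has cyclic quotient, so it is $A_4$. As $q\equiv-1\bmod3$, the sign character reduces to $\nu$.

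Let $\Theta$ be the standard $3$-dimensional representation of $S_4$, and put $\Psi=r_\ell(\Theta)$. On the Klein four-group, $\Psi$ is the sum of the three nontrivial characters, which $A_4$ permutes transitively. Hence $\Psi$ is irreducible on $I_F$, so $f(\Psi)=1$ and $d(\Psi)=3$. It is self-dual, and it is banal because a transposition has trace $1$ on $\Psi$ and $-1$ on $\nu\Psi$. We have
\[\Theta\otimes\Theta=\mathbf1\oplus\Xi\oplus\Theta\oplus\mathrm{sgn}\,\Theta,\]
where $\Xi$ is the irreducible representation of dimension $2$, and $r_\ell(\Xi)=\mathbf1\oplus\nu$. Therefore $\Psi\ots\Psi=\mathbf1\oplus\mathbf1\oplus\nu\oplus\Psi\oplus\nu\Psi$, and
\[r_\ell(L(X,\Theta\otimes\Theta))=\frac1{1-X},\qquad L(X,\Psi\ots\Psi)=\frac1{(1-X)^2(1+X)}.\]
\end{ex}

\section{Deligne representations}

In this section $R=\Fl$. Deligne representations form an abelian category whose objects have finite length, so the Krull--Schmidt theorem holds in it.

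\subsection{Classification}\label{sec:class}

\begin{proof}[Proof of Main Theorem 1]
The operator $U$ maps the $\Psi$-isotypic component of $\Phi$ into the $\nu\Psi$-isotypic component. So we may assume that all constituents of $\Phi$ lie on one line $\Z_\Psi$. Put $o=o(\Psi)$ and fix an isomorphism $I_0:\nu^o\Psi\to\Psi$. Let $M_k=\Hom_{\W_F}(\nu^k\Psi,\Phi)$, identify $M_k$ with $M_{k+o}$ by $h\mapsto h\circ I_0$, and define $T:M_k\to M_{k+1}$ by $Th=U\circ h$. By Schur's lemma, $\Phi=\bigoplus_{k=0}^{o-1}M_k\otimes\nu^k\Psi$, and giving $U$ amounts to giving $T$. We obtain an equivalence of categories with finite dimensional $\Z/o\Z$-graded $R[T]$-modules $M$, with $T$ of degree $1$. Rescaling $U$ rescales $T$. Suppose that $M$ is indecomposable. By Fitting's lemma, $T$ is nilpotent or invertible.

Let $T$ be nilpotent of index $r$. Choose a homogeneous vector $v$ and a homogeneous linear form $\phi$ with $\phi(T^{r-1}v)\neq0$. The graded submodule $\bigcap_{j<r}\Ker(\phi T^j)$ has codimension at most $r$ and meets $R[T]v$ trivially, so it is a complement. Hence $M=R[T]v$, which corresponds to $[0,r-1]\otimes\nu^k\Psi$ with $k=\deg v$. Such a module is indecomposable, and simple exactly when $r=1$. Its isomorphism class determines $r$ and $k\bmod o$, and is unchanged when $T$ is rescaled.

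Graded modules with $T$ invertible are equivalent, by $M\mapsto(M_0,T^o)$, to vector spaces with an automorphism. The indecomposable ones are thus the Jordan blocks $J_r(\lambda)$ with $\lambda\neq0$, and these are simple exactly when $r=1$. Multiplying $T$ by $a$ replaces $\lambda$ by $a^o\lambda$, so $r$ is a complete invariant up to equivalence.

It remains to check that $[0,r-1]\otimes C(\Psi,\lambda I_0)$ corresponds to $J_r(\lambda)$. Here $\dim M_0=r$ and $T=x+c$, where $x$ and $c$ come from the two factors. They commute, $x$ is nilpotent of index $r$, and $c^o=\lambda$. So $y=xc^{-1}$ has degree $0$, and it has index $r$ on $M_0$ because it commutes with the isomorphisms $c:M_k\to M_{k+1}$. As $o$ is invertible in $R$, the operator $T^o-\lambda=\lambda((1+y)^o-1)$ is $y$ times a unit of $R[y]$. Hence $T^o$ is a single Jordan block on $M_0$.
\end{proof}

\subsection{Tensor products and nilpotent parts}\label{sec:tensor}

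For irreducible Deligne representations $A$ and $B$, let $(A\otimes B)_\sss$ be the sum of the Jordan--H\"older factors of $A\otimes B$. The product of \cite[\S4.4]{KM18} is defined by
\[([0,r-1]\otimes A)\ots([0,s-1]\otimes B)=[0,r-1]\otimes[0,s-1]\otimes(A\otimes B)_\sss\]
and distributivity. On equivalence classes, each pair of indecomposable summands is first rescaled generically, which in particular puts it in general position. Our arguments apply to any such choice of representatives.

From now on $\boxtimes$ stands for either $\otimes$ or $\ots$. For $A=(\Phi,U)$, let $A_0$ be the generalized kernel of $U$. It is a nilpotent direct summand of $A$, and $U$ is invertible on a complement.

\begin{lemma}\label{lem:nilp}
If $A$ and $B$ are $\W_F$-semisimple and in general position, then
\[L(X,A\boxtimes B)=L(X,A_0\boxtimes B_0),\qquad L(X,(A\boxtimes B)^\vee)=L(X,A_0^\vee\boxtimes B_0^\vee).\]
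\end{lemma}
\begin{proof}
We may assume that $A$ and $B$ are indecomposable. Every eigenvalue of the operator of $A\boxtimes B$ is the sum of an eigenvalue on $A$ and an eigenvalue on $B$. So if $A$ or $B$ has an invertible operator, so do $A\boxtimes B$ and its dual, and all four factors equal $1$. Otherwise $A=A_0$ and $B=B_0$, and duality commutes with $\boxtimes$ on nilpotent objects.
\end{proof}

\section{Local constants of Deligne representations}\label{sec:constants}

\subsection{$L$-factors}

\begin{lemma}\label{lem:segments}
For any representation $\Phi$ of $\W_F$ and $r,s\geq1$,
\[L(X,[0,r-1]\otimes[0,s-1]\otimes\Phi)=\prod_{k=\max(r,s)-1}^{r+s-2}L(X,\nu^k\Phi).\]
\end{lemma}
\begin{proof}
Identify $[0,r-1]\otimes[0,s-1]$ with $R[x,y]/(x^r,y^s)$, where $\W_F$ acts by $\nu^k$ in degree $k$ and the operator is multiplication by $x+y$. The cokernel $R[x]/(x^{\min(r,s)})$ is one-dimensional in each degree from $0$ to $\min(r,s)-1$. Multiplication into the top degree $r+s-2$ is a perfect pairing, under which the kernel is dual to the cokernel. So the kernel is one-dimensional in each degree from $\max(r,s)-1$ to $r+s-2$, and zero in the others. Now tensor with $\Phi^{I_F}$.
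\end{proof}

\subsection{Reduction modulo $\ell$ of $\gamma$-factors}

Deligne \cite[Th\'eor\`eme 6.5]{Del} attaches to an $R$-representation $\Phi$ of $\W_F$ a monomial $\e_0(X,\Phi,\psi)$, which is multiplicative in exact sequences and commutes with reduction modulo $\ell$. We use the self-dual measure. For semisimple $\Phi$, the usual constant is $\e_0(X,\Phi,\psi)\det(-X\Fr\mid\Phi^{I_F})^{-1}$. Multiplying it by $L(q^{-1}X^{-1},\Phi^\vee)/L(X,\Phi)$ gives
\[\gamma(X,\Phi,\psi)=\e_0(X,\Phi,\psi)\,g(\Phi^{I_F}),\qquad\text{where}\quad g(M)=\frac{\det(1-X\Fr\mid M)}{\det(q^{-1}-X\Fr\mid M)}.\]
This expression is multiplicative in direct sums. It is Tate's $\gamma$-factor for an unramified character, and Deligne's constant for any other irreducible representation, so it agrees with the definition in \cite[\S5.1]{KM18}. In general $\gamma(X,(\Phi,U),\psi)=\gamma(X,\Phi_\sss,\psi)$. Over $\Ql$ this is the usual $\gamma$-factor of a Deligne representation \cite[\S4]{HM}.

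\begin{lemma}\label{lem:gamma}
If $\Phi$ is an integral $\ell$-adic representation of $\W_F$, then
\[r_\ell(\gamma(X,\Phi,\tilde\psi))=\gamma(X,r_\ell(\Phi),\psi).\]
\end{lemma}
\begin{proof}
We may assume $\Phi$ semisimple. Write $\Phi^{I'_F}=\Phi^{I_F}\oplus M$, where $M$ is $\W_F$-stable and $t-1$ is invertible on $M$. Lemma \ref{lem:inv} gives $r_\ell(\Phi)^{I_F}=r_\ell(\Phi^{I_F})\oplus r_\ell(M)$, so it suffices to show that $g(r_\ell(M))=1$.

Put $u=1+t+\dots+t^{q-1}$. Then $(t-1)\Fr=\Fr\,u\,(t-1)$, so $\Fr$ and $\Fr\,u$ have the same characteristic polynomial on $M$, and hence on $r_\ell(M)$. On the latter $t=1$ and $u=q$. Thus the multiset of eigenvalues $\alpha$ of $\Fr$ on $r_\ell(M)$ is stable under multiplication by $q$. Taking their product shows that $q^{\dim M}=1$ in $\Fl$, and so
\[g(r_\ell(M))=q^{\dim M}\prod_\alpha\frac{1-\alpha X}{1-q\alpha X}=1.\qedhere\]
\end{proof}

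\section{The modular correspondence and local constants}\label{sec:GL}

\subsection{Representations of $\GL_n(F)$}

Normalized parabolic induction is written $\times$. For $\rho$ cuspidal, the \emph{segment} $(\rho,\nu\rho,\dots,\nu^{r-1}\rho)$ has a Zelevinsky representation $\Ze(r,\rho)$ and a generalized Steinberg representation $\St(r,\rho)$. The latter is the generic subquotient of $\rho\times\dots\times\nu^{r-1}\rho$. Two segments are \emph{linked} if their concatenation, in one of the two orders, has a subsequence which is a segment longer than both. A cuspidal $\rho$ is \emph{banal} if $\nu\rho\not\simeq\rho$. We use the following known results.

\begin{enumerate}[(G1)]
\item A cuspidal $\Fl$-representation $\rho$ has a cuspidal lift $\tilde\rho$, and then $\Ze(r,\tilde\rho)$ lifts $\Ze(r,\rho)$. A banal cuspidal representation is supercuspidal. If the underlying segments are pairwise unlinked, a product $\prod_i\Ze(r_i,\rho_i)$ is irreducible. See \cite[III.5.10]{Vig96} and \cite[\S\S6, 7, 9.7]{MS14}.
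\item Every generic $\Fl$-representation can be written
\begin{equation}\label{eq:generic}
\pi=\St(r_1,\rho_1)\times\dots\times\St(r_h,\rho_h),
\end{equation}
with pairwise unlinked segments which make up its cuspidal support, and such that $\St(r_i,\tilde\rho_i)$ lifts $\St(r_i,\rho_i)$. See \cite[V.7]{Vig98}, \cite[Th\'eor\`eme 9.10]{MS14} and \cite[\S2]{KM17}.
\item Aubert's operator $\bD$ on the Grothendieck group commutes with $\times$, $r_\ell$, twists and duals. For $\pi$ irreducible, exactly one irreducible representation $\pi^*$ occurring in $\bD(\pi)$ has the cuspidal support of $\pi$, and $\pi^{**}=\pi$. Over $\Ql$ one has $\bD(\pi)=\pm\pi^*$ and $\St(r,\rho)^*=\Ze(r,\rho)$. See \cite{Zel,Aub,MS15}.
\end{enumerate}
Given \eqref{eq:generic}, we call $\tau=\prod_i\St(r_i,\tilde\rho_i)$ a \emph{standard lift} of $\pi$. Since $r_\ell(\tau)=\pi$, it is irreducible. It is generic, with parameter $\LLC(\tau)=\bigoplus_i[0,r_i-1]\otimes\LLC(\tilde\rho_i)$.

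\subsection{The correspondence $\V$}

Irreducible representations are of the form $\Ze(\mathfrak m)$ for multisegments $\mathfrak m$, compatibly with twists and duals \cite[\S9]{MS14}. There is a surjection $\J_\ell$ from integral irreducible $\ell$-adic representations onto irreducible $\ell$-modular ones. It sends $\Ze(\mathfrak m)$ to the constituent $\Ze(r_\ell(\mathfrak m))$ of its reduction; see \cite[1.8]{Vig01} and \cite[Th\'eor\`eme 9.39]{MS14}. Extend $r_\ell$ additively to integral parameters by $r_\ell([0,r-1]\otimes\Theta)=[0,r-1]\otimes r_\ell(\Theta)$. By \cite[1.6, 1.8.5]{Vig01}, $\V$ is the bijection onto the nilpotent $\W_F$-semisimple Deligne $\Fl$-representations such that
\begin{equation}\label{eq:V}
\V(\J_\ell(\tau^*)^*)=r_\ell(\LLC(\tau))
\end{equation}
for every integral irreducible $\tau$. It takes supercuspidal representations to irreducible representations of $\W_F$.

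Every irreducible $\pi$ is of the form $\J_\ell(\tau^*)^*$, and its central character is then the reduction of that of $\tau$. The maps $\LLC$, ${}^*$, $\J_\ell$ and $r_\ell$ commute with twists and duals, and every $\ell$-modular character lifts. So \eqref{eq:V} shows that \emph{$\V$ has properties (1)--(3) of Main Theorem 2}.

\begin{lemma}\label{lem:V}
Let $\pi$ be as in \eqref{eq:generic}, with standard lift $\tau$. Then
\[\V(\pi)=r_\ell(\LLC(\tau))=\bigoplus_i[0,r_i-1]\otimes\V(\rho_i).\]
\end{lemma}
\begin{proof}
By (G3) and (G1), we have $\pm\bD(\pi)=r_\ell(\tau^*)=\prod_i\Ze(r_i,\rho_i)$, and this is irreducible. It therefore equals both $\pi^*$ and $\J_\ell(\tau^*)$, so \eqref{eq:V} gives the first equality. In particular $\V(\rho_i)=r_\ell(\LLC(\tilde\rho_i))$, which gives the second.
\end{proof}

\subsection{The correspondence $\C$}

\begin{lemma}\label{lem:CV}
The map $\CV$ is injective, preserves the underlying representation of $\W_F$, and commutes with twists and duals.
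\end{lemma}
\begin{proof}
A cycle and the class which replaces it have the same underlying representation, and determine each other by Main Theorem 1. This proves the first two assertions. Twists and duals preserve equivalence, indecomposability, dimension, and the nilpotence or invertibility of the operator. By Main Theorem 1, they act on the cycles and on the classes $[0,r-1]\otimes C(\Z_\Psi)$ in the same way, fixing $r$ and twisting or dualizing the line.
\end{proof}

\begin{lemma}\label{lem:C}
For $\pi$ as in \eqref{eq:generic}, we have $\C(\pi)_0=\bigoplus_{\rho_i\ \mathrm{banal}}[0,r_i-1]\otimes\V(\rho_i)$, and each $\V(\rho_i)$ in this sum is irreducible.
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:V}. If $\rho_i$ is not banal, the semisimple representation $\V(\rho_i)$ is fixed by twisting by $\nu$, so $[0,r_i-1]\otimes\V(\rho_i)$ is a sum of cycles. If $\rho_i$ is banal, it is supercuspidal, so $\V(\rho_i)$ is irreducible and banal. The sum of the banal terms contains no cycle. Otherwise there would be $i\neq j$ with $r_i=r_j$ and $\rho_j\simeq\nu\rho_i$, and these two segments are linked. So $\CV$ keeps the banal terms, and replaces all the others by summands with invertible operator.
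\end{proof}

\subsection{Comparison of local constants}

Let $\pi=\prod_i\St(r_i,\rho_i)$ and $\pi'=\prod_j\St(s_j,\rho'_j)$ be generic, written as in \eqref{eq:generic}, with standard lifts $\tau$ and $\tau'$. The Rankin--Selberg factors of \cite{KM17} satisfy, by definition,
\begin{equation}\label{eq:eps}
\e(X,\pi\times\pi',\psi)=\gamma(X,\pi\times\pi',\psi)\frac{L(X,\pi\times\pi')}{L(q^{-1}X^{-1},\pi^\vee\times\pi'^\vee)}.
\end{equation}
We quote three results about them, none of which involves the Weil group.
\begin{enumerate}[(R1)]
\item \cite[Theorem 3.13]{KM17}: $\gamma(X,\pi\times\pi',\psi)=r_\ell(\gamma(X,\tau\times\tau',\tilde\psi))$.
\item \cite[Theorems 4.12, 4.19, Corollary 4.20]{KM17}:
\[L(X,\pi\times\pi')=\prod_{\rho_i,\,\rho'_j\ \mathrm{banal}}\ \ \prod_{k=\max(r_i,s_j)-1}^{r_i+s_j-2}L(X,\nu^k\rho_i\times\rho'_j).\]
\item \cite[Theorem 4.9]{KM17}: for $\rho$ and $\rho'$ banal cuspidal, $L(X,\rho\times\rho')=1$ unless $\rho'$ is an unramified twist of $\rho^\vee$. In that case it is the reduction of the $L$-factor of any pair of cuspidal lifts.
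\end{enumerate}

\begin{proof}[Proof of Main Theorem 2]
Bijectivity and (1)--(3) follow from the same properties of $\V$ and from Lemma \ref{lem:CV}. We prove (4) and (5) together.

\emph{The $\gamma$-factors.} Let $\Phi$ be the representation of $\W_F$ underlying $\LLC(\tau)\otimes\LLC(\tau')$. By Lemmas \ref{lem:V} and \ref{lem:CV}, the representation underlying $\C(\pi)\boxtimes\C(\pi')$ has semisimplification $r_\ell(\Phi)$. Hence (R1), $\LLC$ and Lemma \ref{lem:gamma} give
\[\gamma(X,\pi\times\pi',\psi)=r_\ell(\gamma(X,\Phi,\tilde\psi))=\gamma(X,\C(\pi)\boxtimes\C(\pi'),\psi).\]

\emph{The $L$-factors.} For $\rho$ and $\rho'$ banal cuspidal, we have
\begin{equation}\label{eq:cusp}
L(X,\rho\times\rho')=L(X,\V(\rho)\otimes\V(\rho')).
\end{equation}
Indeed, if $\rho'$ is not an unramified twist of $\rho^\vee$, both sides are $1$ by (R3) and Proposition \ref{prop:key}(1). If $\rho'=\chi\rho^\vee$ with $\chi$ unramified, take the lifts $\tilde\rho$ and $\tilde\chi\tilde\rho^\vee$. Then $\Theta=\LLC(\tilde\rho)$ lifts $\V(\rho)$, and the left side is $r_\ell(L(X,\Theta\otimes\tilde\chi\Theta^\vee))$ by (R3) and $\LLC$. This is the right side by Proposition \ref{prop:key}(2).

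Next, Lemmas \ref{lem:nilp}, \ref{lem:C} and \ref{lem:segments} give
\[L(X,\C(\pi)\boxtimes\C(\pi'))=\prod_{\rho_i,\,\rho'_j\ \mathrm{banal}}\ \ \prod_{k=\max(r_i,s_j)-1}^{r_i+s_j-2}L(X,\V(\nu^k\rho_i)\boxtimes\V(\rho'_j)).\]
Compare this with (R2), using \eqref{eq:cusp} and Proposition \ref{prop:key}. We obtain
\[L(X,\C(\pi)\boxtimes\C(\pi'))=L(X,\pi\times\pi')/Q(X),\]
where $Q$ is a polynomial with $Q(0)=1$. For $\boxtimes=\otimes$ we have $Q=1$. For $\boxtimes=\ots$, $Q$ has positive degree exactly when there is a banal $\rho_i$ with $d(\V(\rho_i))>1$ such that some $\rho'_j$ is an unramified twist of $\rho_i^\vee$. By Lemma \ref{lem:multone}, this means that $(\pi,\pi')$ is exceptional.

\emph{The $\e$-factors.} Let $Q'$ be the polynomial attached in the same way to the generic pair $(\pi^\vee,\pi'^\vee)$, which is exceptional if and only if $(\pi,\pi')$ is. By (3) and Lemma \ref{lem:nilp},
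\[L(X,(\C(\pi)\boxtimes\C(\pi'))^\vee)=L(X,\pi^\vee\times\pi'^\vee)/Q'(X).\]
With \eqref{eq:eps} and the two previous steps, this gives
\[\frac{\e(X,\C(\pi)\boxtimes\C(\pi'),\psi)}{\e(X,\pi\times\pi',\psi)}=\frac{Q'(q^{-1}X^{-1})}{Q(X)}.\]
If $\boxtimes=\otimes$, or if the pair is not exceptional, the ratio is $1$. In the remaining case it has a pole at $X=0$.
\end{proof}

\begin{ex}\label{ex:counter}
Take $F=\Q_2$, $\ell=3$ and $\Psi$ as in Example \ref{ex:S4}. Then $\rho=\V^{-1}(\Psi)$ is a self-dual banal supercuspidal representation of $\GL_3(\Q_2)$ with $\C(\rho)=\Psi$, and $(\rho,\rho)$ is exceptional. By (R3) and $\LLC$,
\[L(X,\rho\times\rho)=\frac1{1-X},\qquad\text{whereas}\qquad L(X,\C(\rho)\ots\C(\rho))=\frac1{(1-X)^2(1+X)}.\]
\end{ex}

\begin{rem}
The discrepancy comes from the second assertion of \cite[Proposition 3.13]{KM18}, that $I_F$-invariants commute with the semisimplification of a tensor product of banal irreducible representations. In Example \ref{ex:S4} the two spaces have dimensions $1$ and $3$. The proof given there identifies a stable lattice in an induced representation with the sum of its projections onto the inducing line and its conjugates. This fails for the image in $\Xi$ of the tensor square of a lattice in $\Theta$.
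\end{rem}

\end{document}
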